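\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}{\par\noindent{\bf Proof. }}{\hfill$\square$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Non-local reflection for second order elliptic equations in $\R^n$ and its domain of dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A solution of an analytic elliptic equation in the plane that vanishes on an analytic curve obeys a non-local reflection formula. We prove such a formula in every dimension, for an arbitrary real-analytic hypersurface, and we find its domain of dependence. For a point at a small distance $d$ from the hypersurface this is asymptotically a flat set of length $d$ and width $O(d^{3/2})$, given explicitly by the principal curvatures. At a non-umbilic point none of its sections can be replaced by a smaller convex set.
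\end{abstract}

\section{Introduction}

The Schwarz principle continues a harmonic function of two variables through an analytic arc on which it vanishes, by the formula $u(P)=-u(Q)$. For other equations, and in higher dimensions, a point to point law is exceptional. One then asks whether there is still a formula, and which values of $u$ it has to use. For second order equations in the plane the continuation is due to Lewy \cite{lewy}, and Savina found the following explicit law.

\begin{theorem}[\cite{savina}, Theorem 3.1]\label{plane}
Let $u$ solve an equation $\Delta u+au_x+bu_y+cu=0$ with real-analytic coefficients near a non-singular analytic curve $\Gamma\subset\R^2$, and let $u=0$ on $\Gamma$. If $Q$ is the Schwarz reflection of $P$, then
$$
u(P)=-c_0(P,\Gamma)\,u(Q)+\int_\Gamma^Q\varpi_P[u].
$$
Here $c_0$ is an explicit factor, the form $\varpi_P[u]$ is linear in $u$ and $\nabla u$, and the path of integration joins $\Gamma$ to $Q$.
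\end{theorem}

The proof depends on the complex characteristic cone with vertex $P$ being a pair of lines. The introduction of \cite{savina} asks in which dimensions a reflection formula exists and what its structure is.

For $n\ge3$ much of what is known is negative. Khavinson and Shapiro \cite{ks} showed that harmonic functions have no point to point reflection in a cylinder in $\R^3$. Ebenfelt and Khavinson \cite{ek} proved that in odd dimensions only spheres and hyperplanes admit one, and found the condition for it in even dimensions. Earlier, Garabedian \cite{G} had studied reflection in the complex domain and suggested that in general the reflected point should be replaced by a compact set; see also \cite{aberra}. Analyticity up to the boundary \cite{mn} does show that the value at distance $d$ from the hypersurface is controlled by the values in a half-ball of radius $Cd$ on the other side, but it gives neither a formula nor the set that is really needed. For circular cylinders, Gardiner and Render \cite{gr1,gr2,gr3} obtained precise continuation theorems. For instance, a harmonic function in $\{1<|x'|<b\}\times\R$ that vanishes for $|x'|=b$ extends to $\{1<|x'|<2b-1\}\times\R$.

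Here we remove the restriction on the dimension in Theorem \ref{plane}. We consider
\begin{equation}\label{eq}
Lu\equiv\sum_{i,j=1}^n a^{ij}\partial_i\partial_ju+\sum_{i=1}^n b^i\partial_iu+cu=0,\qquad u|_\Gamma=0,
\end{equation}
where $n\ge2$, $\Gamma$ is a non-singular real-analytic hypersurface, the coefficients are real-analytic near $\Gamma$, and $(a^{ij})$ is real, symmetric and positive definite. The lower order coefficients may be complex. Our formula again consists of a point term and an integral from $\Gamma$ to the mirror point, but the integrand is now a tangential differential operator of infinite order. We then determine the set on which $u$ must be given. In $\R^3$, for a point at a small distance $d$ from $\Gamma$, it is asymptotically the plane region
$$
0\le t\le d,\qquad y_1=0,\qquad |y_2|\le (d+t)\sqrt{(\kappa_2-\kappa_1)(d-t)}.
$$
Here $t$ is the distance to $\Gamma$, $\kappa_1\le\kappa_2$ are the principal curvatures, and $y_1,y_2$ are measured along the principal directions.

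Section \ref{sec2} contains the normal form of the equation and two standard lemmas. The theorems are stated in Section \ref{sec3} and proved in Sections \ref{sec4} and \ref{sec5}. Special cases are collected in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

Distances, normals and curvatures refer to the Riemannian metric $(a^{ij})^{-1}$. Put $m=n-1$. Near a point of $\Gamma$ we use the analytic coordinates $(t,y)\in\R\times\R^m$, where $t$ is the signed distance to $\Gamma$ and $y$ labels the foot of the normal. Solutions are given for $t\ge0$.

In these coordinates $L$ is the sum of $\partial_t^2+b_0(t,y)\partial_t$ and a tangential operator. The substitution
$$
v=e^{\omega}u,\qquad \omega(t,y)=\frac12\int_0^tb_0(\tau,y)\,d\tau,
$$
turns $Lu=0$ into
\begin{equation}\label{normal}
\cL v\equiv\partial_t^2v+A(t)v=0,\qquad A(t)=\sum_{|\alpha|\le2}a_\alpha(t,y)\,\partial_y^\alpha .
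\end{equation}
We pass freely between $u$ and $v$. Fix $r_0\in(0,\frac12)$ such that the Taylor series of the $a_\alpha$ at the origin converge absolutely for $|t|,|y_i|\le4r_0$.

A \emph{Dirichlet solution} in a relatively open set $\Omega\subset\{t\ge0\}$ is a continuous function on $\Omega$ that solves the equation for $t>0$ and vanishes for $t=0$. It is real-analytic up to and including $\Omega\cap\Gamma$ \cite{mn}. Neighborhoods of subsets of $\{t\ge0\}$ are taken relative to this half-space, and $B^+(X,r)$ is its intersection with the open coordinate ball $B(X,r)$. We use the usual Schauder and $L^p$ estimates \cite{gt}.

The first lemma is a scaled form of the theorem of \cite{mn}. The proof uses the familiar device of a parameter-dependent change of variables.

\begin{lemma}\label{analytic}
There are $\theta\in(0,1)$, $r_1>0$ and $C$ with the following property. Let $X\in\{t\ge0\}$, $|X|\le r_1$ and $0<r\le r_1$. Let $v$ be smooth in $B^+(X,r)$ and vanish for $t=0$. Suppose that $f=\cL v$ extends to a $C^1$ function, holomorphic in $y$, on $B^c=\{(t,y)\in[0,\infty)\times\C^m:|(t,y)-X|<r\}$. Then
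$$
\sum_\alpha\frac{(\theta r)^{|\alpha|}}{\alpha!}\,|\partial_y^\alpha v(X)|\le C\Bigl(\sup_{B^+(X,r)}|v|+\|f\|_{C^1(B^c)}\Bigr).
$$
\end{lemma}

\begin{proof}
Dilate about $X$ so that $r=1$. The operator then differs from an elliptic operator with constant coefficients and no lower order terms by $O(r_1)$. Hence $\|w\|_{C^{2,1/2}}\le C\|\cL w\|_{C^{0,1/2}}$ for $w$ supported in $B^+(X,\frac12)$ and vanishing on $\Gamma$. The $C^{2,1/2}$ norm of $v$ in $B^+(X,\frac12)$ is at most $CS$, where $S$ is the expression in parentheses.

Take $\chi\in C_0^\infty(B(X,\frac12))$ with $\chi(X)=1$. For small $z\in\R^m$ the map $(t,y)\mapsto(t,y+z\chi)$ pulls $\cL$ back to $\cL+\sum_{\beta\ne0}z^\beta\cL_\beta$. The coefficients of $\cL_\beta$ are supported in $\operatorname{supp}\chi$ and have $C^1$ norms at most $C^{|\beta|}$. The Taylor coefficients in $z$ of the pull-back of $v$ are $v_\alpha=\chi^{|\alpha|}\partial_y^\alpha v/\alpha!$. They vanish on $\Gamma$ and satisfy
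$$
\cL v_\alpha=\chi^{|\alpha|}\partial_y^\alpha f/\alpha!-\sum_{0\ne\beta\le\alpha}\cL_\beta v_{\alpha-\beta}.
$$
Cauchy's inequalities for $f$ and induction give $\|v_\alpha\|_{C^{2,1/2}}\le C^{|\alpha|+1}S$ for $\alpha\neq0$, with a larger $C$. Now evaluate at $X$.
\end{proof}

Fix $r_2$ so small that the Dirichlet problem for $\cL$ in $O=B(0,2r_2)\cap\{t>0\}$ is uniquely solvable in $H^1_0(O)$, and let $G$ be its Green operator. For compact $Z\subset B^+(0,2r_2)$, the operator $G$ is bounded from $L^n(O)$ to $C(Z)$. Let $\cH$ be the space of Dirichlet solutions in $B^+(0,r_2)$. The second lemma is a version of the Lax--Malgrange approximation theorem \cite{lax}.

\begin{lemma}\label{runge}
Let $Z\subset B^+(0,r_2)$ be compact, with $O\setminus Z$ connected. Every Dirichlet solution $v$ near $Z$ is a uniform limit on $Z$ of elements of $\cH$.
\end{lemma}

\begin{proof}
Let a measure $\mu$ on $Z$ annihilate $\cH$, and write $\int Gf\,d\mu=\int_O Wf$ with $W\in L^{n/(n-1)}$. The function $W$ solves the adjoint equation in $O\setminus Z$, so it is analytic there. It vanishes outside $\overline{B(0,r_2)}$, since $Gf\in\cH$ for $f$ supported there. Thus $W=0$ in $O\setminus Z$. If $\chi$ is a cutoff equal to $1$ near $Z$, then $\chi v=G\cL(\chi v)$, and $\int v\,d\mu=\int W\cL(\chi v)=0$. The Hahn--Banach theorem finishes the proof.
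\end{proof}

\section{The main results}\label{sec3}

For functions of two variables $(t,s)$ we also use $p=(t+s)/2$ and $q=(t-s)/2$, and we put
$$
(If)(p,q)=\int_q^p\!\!\int_0^qf(p',q')\,dq'\,dp'.
$$
For a family $D(t,s)$ of differential operators in $y$, let $\cT D=D\,A(s)-A(-t)\,D$. Define
\begin{equation}\label{kernel}
K_0=\frac12\int_q^p\bigl(A(\tau)-A(-\tau)\bigr)\,d\tau,\qquad K_{j+1}=I\cT K_j .
\end{equation}
Then $K_j(t,s)$ is a differential operator in $y$ of order at most $2j+2$. To a point $P=(-d,y)$ with $d>0$ we attach its foot $E=(0,y)$, its mirror image $Q=(d,y)$, and the thin parabolic cap
$$
\Sigma(P)=\bigl\{(t,y'):\ t\ge0,\ \ |y'-y|^2\le4Md^2\,(d+Md^2-t)\bigr\}.
$$

\begin{theorem}\label{T1}
There are $M,d_0>0$, depending only on $L$, $\Gamma$ and the coordinates, such that the following holds. Let $u$ be a Dirichlet solution in $\Omega\subset B^+(0,d_0)$, and let $\Omega^*=\{P:\Sigma(P)\subset\Omega\}$. Then $u$ extends to a solution in the open set $\Omega\cup\Omega^*$, and for $P=(-d,y)\in\Omega^*$
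\begin{equation}\label{formula}
u(P)=-c_0\,u(Q)-e^{-\omega(P)}\int_0^d\sum_{j=0}^\infty\bigl[K_j(d,s)(e^\omega u)\bigr](s,y)\,ds,
\end{equation}
where $c_0=\exp\frac12\int_{-d}^db_0(\tau,y)\,d\tau$. The series converges uniformly in $s$. For each compact neighborhood $Z\subset\Omega$ of $\Sigma(P)$ we have $|u(P)|\le C\sup_Z|u|$, with $C$ independent of $u$.
\end{theorem}

To describe the exact domain of dependence, take $E=0$ and $P=(-d,0)$. Choose $y$ so that the principal symbol of $A(t)$ at $y=0$ is
$$
\sum_{|\alpha|=2}a_\alpha(t,0)\xi^\alpha=\sum_{j=1}^m(1+2\kappa_jt)\,\xi_j^2+O(t^2),\qquad \kappa_1\le\dots\le\kappa_m .
$$
The $\kappa_j$ are the principal curvatures of $\Gamma$ at $E$. They are positive when the side $t>0$ is a Euclidean ball. For a subset $N$ of $\{(s,Y):s\ge0,\ Y\in\R^m\}$ we write
$$
N_s=\{Y:(s,Y)\in N\},\qquad N^d=\{(ds,\,d^{3/2}Y):(s,Y)\in N\}.
$$
Put $\rho(s)=(1+s)\sqrt{1-s}$ and define the \emph{blade}
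\begin{equation}\label{blade}
\cB=\bigl\{(s,Y):\ 0\le s\le1,\ \ Y_j=\rho(s)\sqrt{\kappa_j-\kappa_1}\;\eta_j,\ \ \eta\in\R^m,\ |\eta|\le1\bigr\}.
\end{equation}
It lies in the hyperplane $Y_1=0$. For $n=2$ the set $\cB^d$ is the segment $EQ$, in agreement with Theorem \ref{plane}.

\begin{theorem}\label{T2}
Let $N$ be a bounded relatively open subset of $\{s\ge0\}$ containing the origin.

{\rm(a)} If $\cB\subset N$, then for all small $d$ every Dirichlet solution $u$ in $N^d$ continues analytically along the normal segment $EP$, and
\begin{equation}\label{measure}
u(P)=\int u\,d\mu_d .
\end{equation}
The measure $\mu_d$ is independent of $u$ and has compact support in $N^d$. Its total variation is bounded as $d\to0$.

\smallskip\noindent
Suppose instead that $\kappa_1<\kappa_m$ and that, for some $s\in[0,1]$, the convex hull of $(\overline N)_s$ does not contain $\cB_s$. Then:

{\rm(b)} For all small $d$ there is a Dirichlet solution in $N^d$ that cannot be continued analytically along $EP$.

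{\rm(c)} Consider the set of $d\in(0,r)$ for which some measure on $\overline{N^d}$ satisfies \eqref{measure} for all $u\in\cH$. Its outer Lebesgue measure is $O(r^\nu)$ as $r\to0$, for every $\nu$.
\end{theorem}

\section{Proof of Theorem \ref{T1}}\label{sec4}

\subsection{Sketch of the proof}

The function $-v(-t,y)$ has the same Cauchy data as $v$, and solves \eqref{normal} with $A(-t)$ in place of $A(t)$. For ordinary differential equations two such solutions are related by a transformation operator, whose kernel solves a Goursat problem (\cite{marchenko}, Chapter 1). The $K_j$ are the successive approximations for this problem, with operators in place of potentials. We estimate them in a scale of norms, as in Ovsyannikov's proof of the Cauchy--Kovalevskaya theorem. The leading parts of the two terms of $\cT D$ almost cancel, and this gives the width $d^{3/2}$ instead of $d$.

\subsection{Convergence of the kernel}

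For $f=\sum f_\gamma y^\gamma$ and $D=\sum d_\alpha(y)\partial^\alpha$ put
$$
|f|_R=\sum_\gamma|f_\gamma|R^{|\gamma|},\qquad \|D\|_{R,r}=\sum_\alpha\alpha!\,r^{-|\alpha|}\,|d_\alpha|_R .
$$
For $|y_i|\le R$ we then have
\begin{equation}\label{eval}
|Df(y)|\le\|D\|_{R,r}\,\sup_\alpha\frac{r^{|\alpha|}}{\alpha!}|\partial^\alpha f(y)| .
\end{equation}

\begin{lemma}\label{crude}
There is $C_0$ with the following property. Let $t\in\C$, $|t|\le r_0$, let $s$ lie on the segment $[0,t]$, and let $0<r\le r_0$ satisfy $r\ge C_0|t|\,|t-s|^{1/2}$. Then for $j\ge0$
$$
\|K_j(t,s)\|_{r_0,r}\le C_0\,\frac{|t|^2}{r^2}\,2^{-j},\qquad
\|\cT K_j(t,s)\|_{r_0,r}\le C_0^2\,(j+1)^2\,\frac{|t|^2}{r^4}\,2^{-j}.
$$
\end{lemma}

\begin{proof}
Let $D$ have order at most $l$, and let $r_0\le R'<R\le2r_0$. The norm $|\cdot|_R$ is submultiplicative, and $\sum_\beta r^{|\beta|}|\partial^\beta a|_R/\beta!=|a|_{R+r}$. Leibniz' rule therefore gives
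\begin{align*}
\|aD\|_{R,r}&\le|a|_R\|D\|_{R,r},&
\|Da-aD\|_{R,r}&\le(|a|_{R+r}-|a|_R)\|D\|_{R,r},\\
\|D\partial_i\|_{R,r}&\le\frac{l+1}{r}\|D\|_{R,r},&
\|[\partial_i,D]\|_{R',r}&\le\frac{1}{R-R'}\|D\|_{R,r}.
\end{align*}
Now write
$$
\cT D=\sum_{|\alpha|\le2}\Bigl(\bigl(Da_\alpha(s)-a_\alpha(-t)D\bigr)\partial^\alpha-a_\alpha(-t)[\partial^\alpha,D]\Bigr).
$$
The operator $Da_\alpha(s)-a_\alpha(-t)D$ has norm at most $C(|t|+r)\|D\|_{R,r}$. Hence
\begin{equation}\label{step}
\|\cT D\|_{R',r}\le C\Bigl(\frac{(l+2)^2(|t|+r)}{r^2}+\frac{l+2}{r(R-R')}+\frac1{(R-R')^2}\Bigr)\|D\|_{R,r}.
\end{equation}

Fix $j$ and decrease $R$ from $2r_0$ to $r_0$ in $j+1$ equal steps. For $l\le2j+2$ the factor in \eqref{step} is at most $C(j+1)^2(|t|+r)r^{-2}$ at each step. We have $\|K_0\|_{2r_0,r}\le C|t|^2r^{-2}$. Both bounds remain valid at the intermediate points of integration, and $j$ applications of $I$ contribute at most $|pq|^j/(j!)^2$. Since $(j+1)^j\le e^jj!$, we get
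$$
\|K_j\|_{r_0,r}\le C_1\frac{|t|^2}{r^2}\Bigl(\frac{C_1|t|\,|t-s|\,(|t|+r)}{r^2}\Bigr)^j .
$$
For large $C_0$ the expression in parentheses is at most $\frac12$. The last step gives the bound for $\cT K_j$.
\end{proof}

\subsection{The reflection formula}

Define $M$ by $2\sqrt M=C_0/\theta$, and take $d_0$ small compared with $r_0$ and $r_1$. For $0\le s\le d$ the closed half-ball with center $(s,y)$ and radius $2d\sqrt{M(d-s)}$ lies in $\Sigma(P)$, because $4Md^2(t-s)-(t-s)^2\le4M^2d^4$. The cap $\Sigma(P)$ depends continuously on $P$ and decreases to $E$ as $d$ decreases to $0$. Thus $\Omega\cup\Omega^*$ is open, and it contains the segment $EP$ whenever $P\in\Omega^*$.

For $(-t,y)\in\Omega^*$ put
$$
w_J(t,\cdot)=v(t,\cdot)+\int_0^tK^J(t,s)\,v(s,\cdot)\,ds,\qquad K^J=K_0+\dots+K_J .
$$
Since $\partial_p\partial_q=\partial_t^2-\partial_s^2$, the definition \eqref{kernel} gives
\begin{gather*}
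(\partial_t^2-\partial_s^2)K^J=\cT K^J-\cT K_J,\\
K^J(t,0)=0,\qquad 2\frac{d}{dt}K^J(t,t)=A(t)-A(-t).
\end{gather*}
Differentiate $w_J$ twice, and integrate the term containing $\partial_s^2K^J$ by parts twice. The boundary terms at $s=0$ vanish, because $v(0,\cdot)=0$ and $K^J(t,0)=0$. Those at $s=t$ add up to $(A(t)-A(-t))v$. Using $v_{ss}=-A(s)v$ we obtain
\begin{equation}\label{defect}
\bigl(\partial_t^2+A(-t)\bigr)w_J=-\int_0^t(\cT K_J)(t,s)\,v(s,\cdot)\,ds .
\end{equation}

Let $Z\subset\Omega$ be a compact neighborhood of $\Sigma(P)$. Put $r=C_0d\sqrt{d-s}+\eps$, where $\eps>0$ is so small that $B^+((s,y),r/\theta)\subset Z$ for $0\le s\le d$. The same $\eps$ can be used for all points near $P$. Lemmas \ref{analytic} and \ref{crude}, together with \eqref{eval}, bound $|K_jv|$ and $|(\cT K_j)v|$ at $(s,y)$ by $C(j+1)^22^{-j}\sup_Z|v|$. Hence $w_J$ converges locally uniformly to a function $w$ with $|w(d,y)|\le C\sup_Z|v|$. By \eqref{defect}, $(\partial_t^2+A(-t))w=0$ in the sense of distributions, so $w$ is analytic.

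Near a point of $\Omega\cap\Gamma$ the function $v$ is analytic on both sides of $\Gamma$. There the same argument works for small $t$ of either sign with a fixed $r$, and it gives $w-v=O(|t|^3)$. So $w(t,y)$ and $-v(-t,y)$ are analytic solutions of one equation with the same Cauchy data, and they coincide. Therefore $v(-d,y)=-w(d,y)$ continues $v$ to $\Omega^*$. This is \eqref{formula}, and Theorem \ref{T1} is proved.

\section{Proof of Theorem \ref{T2}}\label{sec5}

\subsection{Sketch of the proof and a normalization}\label{norm}

After rescaling, the symbol of the kernel is holomorphic in $h=d^{1/4}$, and at $h=0$ it solves a scalar Goursat problem. An energy estimate gives its exponential type, which proves (a). For (c) we test \eqref{measure} on solutions concentrated near one section of the blade. Their size at $P$ can be found at $h=0$, and subharmonicity carries the lower bound over to $h>0$. Part (b) follows from (c).

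We begin with two observations. First, the hypothesis of (a) survives a slight shrinking of $N$. By compactness, that of (b) and (c) survives a slight enlargement. Second, suppose that \eqref{measure} holds on $\cH$, and let $Z=\{0\le s\le R,\ |Y|\le R\}$, where $R$ is large. For small $d$, Lemma \ref{runge} and Theorem \ref{T1} show that \eqref{measure} holds for every Dirichlet solution near $Z^d$. In particular, the choice of the half-ball defining $\cH$ is immaterial.

Replace $L$ by $e^{-2\kappa_1t}L$. The solutions and the coordinates $y$ do not change. The distance becomes $\int_0^te^{\kappa_1\tau}d\tau=t+O(t^2)$, and each $\kappa_j$ becomes $\kappa_j-\kappa_1$. By the two observations it is enough to prove the theorem for the new operator. So from now on $\kappa_1=0$. For $\xi\in\C^m$ put
$$
\kappa(\xi)=\sum\kappa_j\xi_j^2,\qquad H(\xi)=\sqrt{\kappa(\re\xi)} .
$$
Then $\max_{Y\in\cB_s}\re(Y\cdot\xi)=\rho(s)H(\xi)$, and
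\begin{equation}\label{root}
\bigl(\re\sqrt{\kappa(\xi)}\bigr)^2=\tfrac12\bigl(|\kappa(\xi)|+\re\kappa(\xi)\bigr)\le H(\xi)^2 .
\end{equation}

\subsection{The rescaled kernel}

Put $d=h^4$, and let $(t,s)$ range over the triangle $\mathbb T=\{0\le s\le t\le1\}$. Let $K_j(t,s,y,\xi)$ be the polynomial obtained from $K_j$ by replacing $\partial_y$ with $\xi$, and set
$$
k_j(t,s,x,\xi;h)=h^4K_j(h^4t,\,h^4s,\,hx,\,h^{-6}\xi),\qquad k=\sum_jk_j .
$$
Apply Lemma \ref{crude} with $r=C_0|h|^6$. For small complex $h\ne0$ and $|x_i|\le2$, the series converges uniformly for bounded $\xi$, and
\begin{equation}\label{rough}
|k(t,s,x,\partial_Y;h)f(0)|\le C\sup_\alpha\frac{C_0^{|\alpha|}}{\alpha!}|\partial^\alpha f(0)| .
\end{equation}
With $\hat v(s,Y)=v(ds,y+d^{3/2}Y)$ and $x=y/h$, formula \eqref{formula} reads
\begin{equation}\label{scaled}
v(-dt,y)=-\hat v(t,0)-\int_0^tk(t,s,x,\partial_Y;h)\,\hat v(s,0)\,ds .
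\end{equation}

By the rules for composing symbols, $k_{j+1}=I\cT_hk_j$, where
$$
\cT_h=\sum_{|\alpha|\le2}h^{8-6|\alpha|}\Bigl(\xi^\alpha a_\alpha(h^4s,\,hx+h^6\partial_\xi)-a_\alpha(-h^4t,\,hx)(\xi+h^5\partial_x)^\alpha\Bigr).
$$
The only negative powers of $h$ come from the terms $h^{-4}\xi^\alpha a_\alpha(0,hx)$ with $|\alpha|=2$, and these cancel. Thus $\cT_h=\sum_{l\ge0}h^l\cT^{(l)}$, and $\cT^{(0)}$ is multiplication by
$$
V=2(t+s)\kappa(\xi)=4p\,\kappa(\xi).
$$
Each $\cT^{(l)}$ is a linear combination of operators
\begin{equation}\label{terms}
t^is^{i'}x^\gamma\xi^{\alpha'}\partial_x^{\alpha''}\partial_\xi^\beta,\qquad |\alpha'|+|\alpha''|\le2,\quad|\beta|,|\gamma|\le l,
\end{equation}
and the moduli of the coefficients add up to at most $C^{l+1}$. In the same way $k_0=\sum_{l\ge0}h^lg_l$, with $g_0=(p^2-q^2)\kappa(\xi)$. The $g_l$ are polynomials, of degree at most $l$ in $x$, and $|g_l|\le C^{l+1}(1+|\xi|)^2$ for $|x_i|\le1$.

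It follows that every $k_j$ is holomorphic at $h=0$. By the maximum principle so is $k$, and \eqref{rough} holds at $h=0$ too. The coefficients of $k=\sum h^lk^{(l)}$ satisfy the Volterra equations
\begin{equation}\label{volterra}
k^{(l)}=g_l+I\Bigl(Vk^{(l)}+\sum_{i=1}^l\cT^{(i)}k^{(l-i)}\Bigr).
\end{equation}
By induction, $k^{(l)}$ is smooth on $\mathbb T$, entire in $\xi$, and a polynomial of degree at most $l$ in $x$.

\subsection{The exponential type of the kernel}

For $0<\eps<1$ put
$$
\varphi(t,s)=(t+\hat s)\sqrt{t-\hat s+2\eps},\qquad \hat s=\sqrt{s^2+\eps^2}.
$$
This function is smooth on $\mathbb T$, and $\varphi\le\rho(s)+C\sqrt\eps$. We have $\varphi_t>0$, $\varphi_t^2-\varphi_{\hat s}^2=2(t+\hat s)$ and $\varphi_s=\varphi_{\hat s}\,s/\hat s$. Consequently
\begin{equation}\label{eikonal}
\varphi_p,\varphi_q>0,\qquad\varphi_p\varphi_q\ge4p,\qquad\varphi_p=\varphi_q\ \text{ for }s=0 .
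\end{equation}
For $\xi\in\C^m$ and $\lambda\ge1$ let
$$
\Phi=H(\xi)\varphi+(\eps|\xi|+\lambda)(1+t),\qquad\Lambda=|\xi|+\lambda,\qquad\|f\|=\|e^{-\Phi}f\|_{L^2(\mathbb T)} .
$$
In the rest of this subsection constants may depend on $\eps$, but not on $\xi$ or $\lambda$.

\begin{lemma}\label{energy}
There is $\lambda_0$ such that for $\lambda\ge\lambda_0$, and for every smooth $w$ on $\mathbb T$ vanishing on the sides $s=0$ and $s=t$,
$$
\Lambda^2\|w\|+\sup_{\mathbb T}e^{-\Phi}|w|\le C\,\|w_{pq}-Vw\| .
$$
\end{lemma}

\begin{proof}
We have $\eps\Lambda\le\Phi_p,\Phi_q\le C\Lambda$ and $|\nabla^2\Phi|\le C\Lambda$. By \eqref{root} and \eqref{eikonal}, $\Phi_p\Phi_q\ge(\re\sqrt V)^2+\eps^2\Lambda^2$. So there is $\vartheta<1$, depending on $\eps$, such that
\begin{equation}\label{theta}
\bigl|V+|V|\bigr|=2|V|^{1/2}\,|\re\sqrt V|\le2\vartheta\,(\Phi_p\Phi_q|V|)^{1/2}.
\end{equation}
With $f=w_{pq}-Vw$ we have the identities
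\begin{align*}
\partial_q|w_p|^2+\partial_p(|V||w|^2)&=2\re\bigl[((V+|V|)w+f)\overline{w_p}\bigr]+4|\kappa(\xi)||w|^2,\\
\partial_p|w_q|^2+\partial_q(|V||w|^2)&=2\re\bigl[((V+|V|)w+f)\overline{w_q}\bigr].
\end{align*}
Multiply the first by $\Phi_qe^{-2\Phi}$ and the second by $\Phi_pe^{-2\Phi}$, add, and integrate by parts over $\mathbb T$. The flux through $t=1$ is non-negative. The flux through $q=0$ vanishes, since $w=w_p=0$ there. The flux through $p=q$ vanishes, since there $w=0$, $w_p=-w_q$ and $\Phi_p=\Phi_q$.

Differentiation of the exponential produces $2\mathcal E$ on the left, where
$$
\mathcal E=\int_{\mathbb T}e^{-2\Phi}\bigl(\Phi_q^2|w_p|^2+\Phi_p^2|w_q|^2+2\Phi_p\Phi_q|V||w|^2\bigr).
$$
By \eqref{theta}, the terms with $V+|V|$ contribute at most $2\vartheta\mathcal E$ on the right. Hence
$$
\Lambda^2\|\nabla w\|^2\le C\mathcal E\le C\bigl(\Lambda\|f\|\,\|\nabla w\|+\Lambda\|\nabla w\|^2+\Lambda^3\|w\|^2\bigr).
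$$
Since $w=\int_0^qw_q\,dq'$ and $\Phi_q\ge\eps\Lambda$, Young's inequality gives $\eps\Lambda\|w\|\le\|w_q\|$. For large $\lambda$ the last two terms are therefore absorbed, and $\Lambda^2\|w\|\le C\Lambda\|\nabla w\|\le C\|f\|$. Finally, $w=I(Vw+f)$ and $\Phi$ increases in $p$ and $q$, so $e^{-\Phi}|w|\le C\|Vw+f\|\le C\|f\|$.
\end{proof}

\begin{lemma}\label{type}
For every $\eps>0$ there are $C_\eps,h_\eps>0$ such that
$$
|k(t,s,x,\xi;h)|\le C_\eps\exp\bigl(\rho(s)H(\xi)+\eps|\xi|\bigr)
$$
for $(t,s)\in\mathbb T$, $|x_i|\le1$, $\xi\in\C^m$ and $|h|\le h_\eps$.
\end{lemma}

\begin{proof}
Fix $J\ge0$ and take $\lambda=\lambda_0+J$. The constants below do not depend on $J$. Put $[f]_i=\sup\Lambda^i\|f(\cdot,\cdot,x,\xi)\|$, the supremum being over $\xi\in\C^m$ and complex $x$ with $|x_j|\le1$. Let $f$ be entire in $\xi$ and a polynomial of degree at most $J$ in $x$. Then
$$
[\xi_jf]_{i-1}\le[f]_i,\qquad[\partial_{x_j}f]_{i-1}\le[f]_i,\qquad[\partial_{\xi_j}f]_i\le C[f]_i .
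$$
The second inequality is Bernstein's inequality, together with $J\le\Lambda$. The third is Cauchy's inequality on unit circles, on which $\Phi$ and $\log\Lambda$ differ from their values at the center by a bounded amount. By \eqref{terms} we get $[\cT^{(i)}f]_0\le C^{i+1}[f]_2$. Also $[g_l]_2\le C^{l+1}$, because $\Phi\ge\eps\Lambda$.

By \eqref{volterra}, Lemma \ref{energy} applies to $w=k^{(l)}-g_l$, for which $w_{pq}-Vw=Vg_l+\sum_{i=1}^l\cT^{(i)}k^{(l-i)}$. For $l\le J$ it gives
$$
[k^{(l)}]_2+\sup e^{-\Phi}|k^{(l)}|\le C^{l+1}+\sum_{i=1}^lC^{i+1}[k^{(l-i)}]_2 .
$$
By induction on $l$, the left side is at most $C_2^{l+1}$. Taking $l=J$ we obtain
$$
|k^{(J)}|\le C_2^{J+1}e^{2\lambda_0+2J}\exp\bigl(H(\xi)\varphi+2\eps|\xi|\bigr).
$$
Multiply by $|h|^J$ and sum over $J$, for $|h|\le(2e^2C_2)^{-1}$. Since $\varphi\le\rho(s)+O(\sqrt\eps)$ and $\eps$ is arbitrary, the lemma follows.
\end{proof}

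At $h=0$ this type is attained.

\begin{lemma}\label{lower}
If $\beta=\kappa(\xi)$ is real and positive, then $k(1,s,0,\xi;0)\ge0$. As $\beta\to+\infty$,
$$
k(1,s,0,\xi;0)\ge\exp\bigl((\rho(s)-o(1))\sqrt\beta\,\bigr),
$$
locally uniformly for $0<s<1$.
\end{lemma}

\begin{proof}
Put $z=p^2$. At $h=0$ we have $k_0=\beta(z-q^2)$ and $k_{j+1}=2\beta\int_{q^2}^z\int_0^qk_j\,dq'dz'$. In the domain of integration $z'-q'^2\ge z'-qq'$, and
$$
\int_{q^2}^z\!\int_0^q(z'-qq')(z'q')^j\,dq'\,dz'=\frac{(z-q^2)(zq)^{j+1}}{(j+1)(j+2)} .
$$
By induction, $k_j\ge\beta(z-q^2)(2\beta zq)^j/(j!\,(j+1)!)$. For $t=1$ we have $z-q^2=s$ and $8zq=\rho(s)^2$. It remains to recall that $\sum_j X^j/(j!\,(j+1)!)=\exp((2+o(1))\sqrt X)$ as $X\to+\infty$.
\end{proof}

\subsection{The blade is sufficient}

We prove (a). For a small $\eps_0>0$ the set
$$
Z=\{(s,Y):0\le s\le1+\eps_0,\ \operatorname{dist}(Y,\cB_{\min(s,1)})\le\eps_0\}
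$$
is a compact neighborhood of $\cB$ in $N$. Its sections are convex and contain $0$, so $O\setminus Z^d$ is connected.

We use the Ehrenpreis--Martineau theorem (\cite{hormander}, Theorem 4.5.3). Let $X\subset\C^m$ be compact and convex, and let $F$ be an entire function with $|F(\xi)|\le\exp\max_{Y\in X}\re(Y\cdot\xi)$. The theorem says that for every neighborhood $X'$ of $X$ there is $C$ with $|F(\partial)f(0)|\le C\sup_{X'}|f|$ for all polynomials $f$. By the uniform boundedness principle, $C$ can be taken independent of $F$.

Let $\rho_\eps(s)$ be $\rho(s)$ rounded up to a multiple of $\eps$. It takes finitely many values, so Lemma \ref{type} gives
\begin{equation}\label{carried}
|k(t,s,x,\partial_Y;h)f(0)|\le C_\eps\sup\{|f(Y)|:Y\in\C^m,\ \operatorname{dist}(Y,\rho_\eps(s)\cB_0)\le2\eps\},
\end{equation}
uniformly in $t,s,x$ and $|h|\le h_\eps$. By \eqref{rough} this extends from polynomials to functions holomorphic in a sufficiently large fixed polydisc.

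Let $v\in\cH$. For small $d$, Lemma \ref{analytic} shows that $\hat v(s,\cdot)$ is such a function. Apply the same lemma with $r=2\eps d^{3/2}/\theta$ at the real points $(ds,y+d^{3/2}Y)$, $Y\in\rho_\eps(s)\cB_0$. It bounds the right side of \eqref{carried}, for $f=\hat v(s,\cdot)$, by values of $v$ in the corresponding real half-balls. We insert this in \eqref{scaled}, and do all of this with $(1+\eps)d$ in place of $d$. If $\eps$ is small compared with $\eps_0$ and $|y|\le\eps d^{3/2}$, the half-balls lie in $Z^d$. Thus for small $d$
\begin{equation}\label{apriori}
|v(t,y)|\le C\sup_{Z^d}|v|\qquad\text{for }|t|\le(1+\eps)d,\quad|y|\le\eps d^{3/2},
\end{equation}
with $C$ independent of $d$ and of $v\in\cH$.

Now let $v$ be any Dirichlet solution in $N^d$. By Lemma \ref{runge} it is a uniform limit on $Z^d$ of elements of $\cH$. By \eqref{apriori} these converge uniformly in a cylinder around $EP$. The limit continues $v$ and still satisfies \eqref{apriori}. The Hahn--Banach and Riesz theorems provide $\mu_d$, and (a) is proved.

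\subsection{The blade is necessary}

We prove (c) in four steps. Here $\lambda$ runs through the large positive integers.

\medskip\noindent\emph{Step 1. A separating phase.}
By hypothesis there are $s_0\in[0,1]$ and $\eta\in\R^m$ with
$$
\sup\{Y\cdot\eta:(s_0,Y)\in\overline N\}<\rho(s_0)H(\eta),
$$
where $\sup\emptyset=-\infty$. The left side is upper semicontinuous in $(s_0,\eta)$, and $\kappa\not\equiv0$. So we may assume that $0<s_0<1$ and $H(\eta)>0$.

Let $e_1$ be the first coordinate vector and $e$ the normalized projection of $\eta$ on $e_1^\perp$. Put $\zeta=e+ie_1$ and $\gamma=H(e)>0$. Then $\zeta\cdot\zeta=0$, $\kappa(\zeta)=\gamma^2$, and $H(c\zeta)=\gamma|\re c|$ for $c\in\C$. Moreover $\eta=\re(c\zeta)$ for some $c$ with $\re c>0$. Write $\ell_0(c)=\gamma\rho(s_0)\re c$. By semicontinuity there are a closed disc $\mathbb D\subset\{\re c>0\}$ and a number $0<\delta<\min(s_0,1-s_0)$ such that, for $c\in\mathbb D$,
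\begin{equation}\label{sep}
\ell_0(c)\ge3\delta,\qquad \re(c\,\zeta\cdot Y)\le\ell_0(c)-3\delta\quad\text{if }(s,Y)\in\overline N,\ |s-s_0|\le\delta .
\end{equation}

Choose $\chi\in C_0^\infty(s_0-\delta,s_0+\delta)$ with $0\le\chi\le1$ and $\chi=1$ for $|s-s_0|\le\delta/2$. Fix the cylinder $Z$ of Section \ref{norm}, with $R\ge2+3\sqrt M$ and $\overline N\subset Z$, and put $R_1=10R$. Our phase is
$$
\psi=c\,\zeta\cdot Y-\sigma(s-s_0)^2,
$$
where $\sigma$ is so large that
\begin{equation}\label{sigma}
|c|R_1+\delta-\sigma\delta^2/4\le-1\qquad\text{for }c\in\mathbb D .
\end{equation}

\medskip\noindent\emph{Step 2. The choice of $\sigma$ and $c$.}
Consider the entire functions
$$
F^0_\lambda(c)=\int_0^1\chi(s)\,k(1,s,0,\lambda c\zeta;0)\,e^{-\lambda\sigma(s-s_0)^2}ds,
$$
and put $\ell_1(c)=\limsup_\lambda\lambda^{-1}\log|F_\lambda^0(c)|$. Take a disc $\mathbb D'$ with real center $c'$ such that $\mathbb D\subset\mathbb D'\subset\{\re c>0\}$. On $\mathbb D'$, Lemma \ref{type} gives
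$$
\ell_1(c)-\ell_0(c)\le\max_{|s-s_0|\le\delta}\bigl(\gamma\,(\rho(s)-\rho(s_0))\re c-\sigma(s-s_0)^2\bigr)\le C/\sigma .
$$
Lemma \ref{lower} gives $\ell_1(c')\ge\ell_0(c')$. The functions $\lambda^{-1}\log|F_\lambda^0|-\ell_0$ are subharmonic and uniformly bounded above on $\mathbb D'$. By Fatou's lemma the mean of $\ell_1-\ell_0$ over $\mathbb D'$ is therefore non-negative. For large $\sigma$ this is incompatible with $\ell_1-\ell_0\le-\delta$ on all of $\mathbb D$. We fix such a $\sigma$, and a point $c\in\mathbb D$ with
\begin{equation}\label{big}
\ell_1(c)>\ell_0-\delta,\qquad\text{where now }\ell_0=\ell_0(c).
\end{equation}

\medskip\noindent\emph{Step 3. An approximate solution, holomorphic in $h$.}
In the variables $(s,Y)$ the operator $h^{12}\cL$ is
$$
\cL_h=h^4\partial_s^2+\sum_{|\alpha|\le2}h^{12-6|\alpha|}a_\alpha(h^4s,h^6Y)\,\partial_Y^\alpha .
$$
Use as coordinates $s$, $z=\zeta\cdot Y$, $\tilde z=\bar\zeta\cdot Y$, and orthonormal components of $Y$ perpendicular to $e$ and $e_1$. Let $\Pi\subset\C^n$ be the polydisc of radius $R_1$ in these coordinates. We have
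$$
e^{-\lambda\psi}\cL_he^{\lambda\psi}=\sum_{l\ge0}h^lS_l,\qquad S_0=4\lambda c\,\partial_{\tilde z}+\Delta_Y .
$$
For $l\ge1$ the operator $S_l$ has degree at most two in $(\lambda,\partial_s,\partial_Y)$. Its coefficients are polynomials of degree less than $l$, bounded on $\Pi$ by $C^l$.

Let $J=\lceil\eps\lambda\rceil\le2\eps\lambda$, and put $\|\phi\|_*=\sup_\Pi e^{-J|\tilde z|}|\phi|$. On polynomials of degree at most $J$, each coordinate derivative has norm at most $3J$. This follows from Bernstein's inequality, except for $\partial_{\tilde z}$ at points with $|\tilde z|\le1$, where we use Cauchy's inequality on a circle of radius $1/J$. The integration $\mathcal I=\int_0^{\tilde z}$ has norm at most $1/J$. So $\Delta_Y\mathcal I$ maps the polynomials of degree less than $J$ into themselves with norm at most $CJ$.

Fix $\eps$ so small that this norm is at most $2|c|\lambda$ and that $2\eps R_1\le\delta$. Then $\mathcal R=\mathcal I(4\lambda c+\Delta_Y\mathcal I)^{-1}$ is a right inverse of $S_0$ on these polynomials. It raises the degree by at most one, and its norm is at most $C\lambda^{-2}$. Define
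$$
\phi_0=1,\qquad\phi_l=-\mathcal R\sum_{i=1}^lS_i\phi_{l-i}\quad(1\le l\le J),\qquad
\Theta_\lambda=e^{\lambda\psi}\sum_{l=0}^Jh^l\phi_l .
$$
We have $\|S_i\phi\|_*\le C^i\lambda^2\|\phi\|_*$ for $i\ge1$ and $\deg\phi\le J$. By induction, $\deg\phi_l\le l$ and $\|\phi_l\|_*\le C_3^l$, with $C_3$ independent of $\lambda$. The powers $h^0,\dots,h^J$ cancel in $\cL_h\Theta_\lambda$. Hence there is $h_1>0$, independent of $\lambda$, such that on $\Pi$, for $|h|<h_1$,
\begin{equation}\label{beam}
|\Theta_\lambda|\le2e^{\lambda(\re\psi+\delta)},\qquad
|\cL_h\Theta_\lambda|\le\lambda^2e^{\lambda(\re\psi+\delta)}(C_4|h|)^{\eps\lambda}\le C .
\end{equation}
On $\frac12\Pi$ the derivatives of $\Theta_\lambda$ of order at most two are $O(\lambda^2e^{\lambda(\re\psi+\delta)})$. By \eqref{sigma}, $\re\psi+\delta\le-1$ when $s\in\operatorname{supp}\chi'$. Therefore $\cL_h(\chi\Theta_\lambda)$, which is holomorphic in $Y$, is bounded in $C^1$ on $\frac12\Pi\cap\{s\in\R\}$, uniformly in $\lambda$.

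Set
$$
F_\lambda(h)=\int_0^1\chi(s)\,k(1,s,0,\partial_Y;h)\,\Theta_\lambda(s,0)\,ds,\qquad
\ell(h)=\limsup_\lambda\frac{\log|F_\lambda(h)|}\lambda .
$$
If $h_1$ is small, \eqref{rough} and \eqref{beam} show that $F_\lambda$ is holomorphic for $|h|<h_1$ and bounded there by $Ce^{C\lambda}$. Since $F_\lambda(0)=F_\lambda^0(c)$, we have $\ell(0)>\ell_0-\delta$ by \eqref{big}.

\medskip\noindent\emph{Step 4. Testing the reflection law.}
Suppose that $h>0$ is small and that \eqref{measure} holds on $\cH$ for $d=h^4$, with a measure on $\overline{N^d}$. We claim that
\begin{equation}\label{small}
\ell(h)\le\ell_0-2\delta .
\end{equation}
In proving this, constants may depend on $h$ but not on $\lambda$. Regard $\chi\Theta_\lambda$ as a function of $(t,y)$. Take a cutoff $\chi_1$ equal to $1$ on $(2Z)^d$ and supported in $(3Z)^d$, and put
$$
w_\lambda=G\bigl(\chi_1\cL(\chi\Theta_\lambda)\bigr),\qquad v_\lambda=\chi\Theta_\lambda-w_\lambda .
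$$
Then $w_\lambda=O(1)$ on $(2Z)^d$, and $v_\lambda$ is a Dirichlet solution near $Z^d$. By Section \ref{norm}, \eqref{measure} applies to $v_\lambda$. So \eqref{sep} and \eqref{beam} give $|v_\lambda(P)|\le Ce^{\lambda(\ell_0-2\delta)}$.

We can also compute $v_\lambda(P)$ from \eqref{scaled}. Apply Lemma \ref{analytic} to $w_\lambda$ at the points of $EQ$, with $r=C_0d^{3/2}/\theta$. Together with \eqref{rough}, it shows that $w_\lambda$ contributes $O(1)$. Since $\chi(1)=0$, we get $v_\lambda(P)=-F_\lambda(h)+O(1)$. This proves \eqref{small}.

We finish with three facts of potential theory (\cite{ransford}, Sections 3.4, 5.3 and 5.4). First, by the Brelot--Cartan theorem, the upper semicontinuous regularization $\ell^*$ of $\ell$ is subharmonic and equals $\ell$ outside a polar set. Thus, apart from a polar set, every $h$ satisfying \eqref{small} lies in the open set $W=\{\ell^*<\ell_0-\frac32\delta\}$. As $\ell^*(0)>\ell_0-\delta$, this set is thin at $0$. Second, Wiener's criterion then gives
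$$
\sum_j\frac{j}{\log(2/\operatorname{cap}W_j)}<\infty,\qquad W_j=W\cap\{2^{-j}<|h|\le2^{1-j}\}.
$$
In particular $\operatorname{cap}W_j=O(2^{-\nu j})$ for every $\nu$. Third, the Lebesgue measure of a Borel subset of $\R$ is at most four times its capacity. Hence the $h\in(0,r)$ satisfying \eqref{small} form a set of measure $O(r^\nu)$ for every $\nu$. The same is then true of the values $d=h^4$, and (c) is proved.

\subsection{Solutions that do not continue}

We prove (b). Choose a bounded neighborhood $N'$ of $\overline N$ that still satisfies the hypothesis. There is $\eps>0$ such that $N^d\subset(N')^{d'}$ whenever $(1-\eps)d\le d'\le d$.

Suppose that, for some small $d$, all Dirichlet solutions in $N^d$ continue along $EP$. They form a Fr\'echet space under locally uniform convergence. Let $\mathcal F_j$ consist of those $u$ for which $u(t,0)$, for small $t\ge0$, agrees with a function holomorphic and bounded by $j$ in the complex $1/j$-neighborhood of $[-d,0]$. These sets cover the space. They are absolutely convex, and closed by Montel's theorem. By Baire's theorem one of them is a neighborhood of zero.

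Thus, for every $d'\in(0,d]$, the value $u(-d',0)$ is given by a measure with compact support in $N^d$. This applies in particular to $u\in\cH$. So the set described in (c), formed for $N'$, contains the interval $((1-\eps)d,d)$. By (c) with $\nu=2$, this is impossible for all sufficiently small $d$. Theorem \ref{T2} is proved.

\section{Conclusions and remarks}\label{sec6}

\subsection{Special cases}

Since $\max\rho=\rho(1/3)=\sqrt{32/27}$, Theorem \ref{T2} gives the best constants for cylinders around the normal. In particular, the exponent $3/2$ in the width of $\Sigma(P)$ cannot be improved at any non-umbilic point, whatever the equation.

\begin{corollary}
Let $\kappa_1<\kappa_m$ and $w_0=\sqrt{32(\kappa_m-\kappa_1)/27}$. For $a,w>0$ consider the Dirichlet solutions in $\{0\le t<ad,\ |y|<wd^{3/2}\}$. If $a>1$ and $w>w_0$, then for all small $d$ they all continue along the normal to $P$. If $a<1$ or $w<w_0$, then for all small $d$ some of them do not.
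\end{corollary}

\begin{remark}\rm
At a non-umbilic point the operator in \eqref{formula} cannot be replaced, for all small $d$, by one of finite order. Indeed, finitely many derivatives on $EQ$ are controlled by the values of $u$ in an arbitrarily thin cylinder around $EQ$, and this would contradict Theorem \ref{T2}(c).
\end{remark}

\begin{corollary}
Let $\Gamma$ be compact. There is $C$ such that, for small $w$, every Dirichlet solution in the collar $0\le t<w$ extends to a solution for $-w+Cw^2<t<w$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T1} in finitely many charts. The cap $\Sigma(P)$ has height $d+Md^2$, and the local extensions agree because they are analytic along the normals.
\end{proof}

This extends the continuation to the mirror image, known for cylinders from \cite{gr2}, to all $L$ and all compact $\Gamma$, up to a loss of order $w^2$. Such a loss does occur. The Green function of the exterior of the unit ball, with pole at distance $w$ from the sphere, has its image singularity at depth $w/(1+w)$.

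\begin{example}\rm
Let $L=\Delta$ and let $\Gamma$ be a circular cylinder of radius $1$ in $\R^3$. If $u$ is given inside, then $(\kappa_1,\kappa_2)=(0,1)$, and the blade lies in the plane through $P$ perpendicular to the axis. This agrees with \cite{gr1}, where a solution in a finite cylinder is continued to the whole slab between its bases. If $u$ is given outside, then $(\kappa_1,\kappa_2)=(-1,0)$. The blade has the same shape, but lies in the plane through $P$ and the axis.
\end{example}

\begin{example}\rm
If $A(t)=A(-t)$, then all $K_j$ vanish and \eqref{formula} becomes $u(P)=-c_0u(Q)$. For constant coefficients and a hyperplane we get $u(P)=-e^{b_0d}u(Q)$, which for $n=2$ is Theorem 5.2 of \cite{savina}.
\end{example}

\subsection{A final remark}

Our results concern points near $\Gamma$. In the plane Theorem \ref{plane} remains the simpler formula, since it uses only first derivatives. At an umbilic point Theorem \ref{T2}(a) shows that a width $o(d^{3/2})$ suffices, and the hyperplane shows that (c) can fail. We have not determined the true width there. Nor do we know whether the exceptional set in (c) is empty near $d=0$; parts (a) and (b) have no exceptional values.

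\end{document}
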